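\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bn}{\mathbf n}
\newcommand{\SL}{\operatorname{SL}_2(\Z)}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Two modular forms suffice]{Two modular forms suffice for the radial limits of mock theta functions}
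\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramanujan required that the singularities of a mock theta function at roots of unity be cancelled by modular forms, but not by a single one. Answering a question of Rhoades, Bringmann and Rolen found four explicit forms, one of them zero, which do this for every specialization of the universal mock theta function $g_2$. We replace them by three infinite products, two of which suffice for any given specialization, and we prove that both numbers are optimal. We then construct two forms which suffice for an arbitrary mock modular form with cuspidal shadow, in any weight. They may be obtained either as finite combinations of theta quotients or directly from the shadow. The second construction answers a question of Bringmann and Rolen.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we determine how many modular forms are needed to remove the singularities of a mock theta function at the roots of unity, and we exhibit a collection of minimal size. This sharpens and extends the solution by Bringmann and Rolen \cite{BR} of a problem of Rhoades \cite{Rhoades}.

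The problem goes back to Ramanujan's last letter to Hardy \cite{Letters}. There a mock theta function is a $q$-series which, near each root of unity, differs from some modular form by a bounded amount, while no one modular form has this property at all roots of unity. Throughout, $e(x):=e^{2\pi ix}$, $\zeta_k^h:=e(h/k)$, $q^\alpha:=e(\alpha\tau)$ with $\tau\in\HH$, and $(x)_n:=(x;q)_n:=\prod_{r=0}^{n-1}(1-xq^r)$. Ramanujan illustrated his idea with the functions
\[
f(q):=\sum_{n\geq0}\frac{q^{n^2}}{(-q)_n^2},\qquad b(q):=\frac{(q)_\infty}{(-q)_\infty^2}.
\]
Both are bounded as $q$ tends radially to a root of unity of odd order, and $f(q)-(-1)^kb(q)$ is bounded at those of order $2k$. Thus the two forms $\pm b$ take care of all roots of unity. Folsom, Ono, and Rhoades \cite{FOR} evaluated the limits as finite sums (see also \cite{Mortenson,Zudilin}).

By work of Zwegers \cite{Zwegers}, Ramanujan's functions are, up to powers of $q$, mock modular forms whose shadows are unary theta functions (see Section 2.1 and \cite{Zagier}). Griffin, Ono, and Rolen \cite{GOR} deduced that a single modular form never suffices. Choi, Lim, and Rhoades \cite{CLR} proved that a suitable collection always exists, and they identified the limits as $L$-values. For explicit results, one turns to the universal mock theta function of Gordon and McIntosh \cite{GM},
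\[
g_2(\zeta;q):=\sum_{n\geq0}\frac{(-q)_nq^{\frac{n(n+1)}2}}{(\zeta)_{n+1}(\zeta^{-1}q)_{n+1}}.
\]
Its \emph{specializations} are the functions $g_2(\zeta_b^aq^A;q^B)$ with $a,A\in\Z$, $b,B\in\N$, and $\zeta_b^aq^A\notin q^{B\Z}$.

\begin{question}[Rhoades \cite{Rhoades}]
Which modular forms should be subtracted from $g_2(\zeta_b^aq^A;q^B)$ to make it bounded as $q\to\zeta_k^h$, and what are the resulting limits $Q_{a,b,A,B,h,k}$?
\end{question}

The main theorem of \cite{BR} answers this with a list of four forms, namely zero and three sums of up to six theta quotients. Jang and L\"obrich \cite{JL} treated the other universal mock theta function $g_3$ directly at most, but not all, roots of unity. For a sum of several specializations, the number of forms supplied by these results grows with the number of terms. Moreover, the methods are tied to weight $\frac12$, and the last question of \cite{BR} asks for a construction which starts from the shadow and works in other weights. We are thus led to the following.

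\begin{problem}
What is the least number of modular forms needed in Ramanujan's definition, and how can a minimal collection be written down, both for $g_2$ and in general?
\end{problem}

\noindent{\it Three conventions.}

\noindent 1) We say that $M$ \emph{cancels} $F$ at $\frac hk\in\Q$ if $(F-M)(\frac hk+it)$ is bounded as $t\to0^+$. Fractions are in lowest terms, with $k>0$.

\smallskip\noindent 2) A \emph{modular form} is weakly holomorphic, of weight in $\frac12\Z$, on some congruence subgroup. A \emph{modular expression} is a finite sum $\sum_jq^{\alpha_j}M_j$, where $\alpha_j\in\Q$ and the $M_j$ are modular forms of arbitrary weights. Our constructions give a single modular form times a power of $q$, as in \cite{BR}. When we show that one form is not enough, we allow all modular expressions.

\smallskip\noindent 3) We put $j(x;q):=(x)_\infty(q/x)_\infty(q)_\infty$ and $J_d:=(q^d;q^d)_\infty$. A \emph{theta quotient} is a constant times a rational power of $q$ times a product of integral powers of non-zero functions $j(e(\beta)q^\alpha;q^d)$ with $\alpha,\beta,d\in\Q$ and $d>0$.

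\smallskip
To state our result for $g_2$, let $(\omega_0,\omega_1,\omega_2):=(q,-q,-1)$ and define three products
\begin{equation}\label{Tdef}
T_\nu(\zeta;q):=\frac{J_2^3\,j(\omega_\nu\zeta^{-1};q)}{j(\zeta;q)\,j(\omega_\nu;q^2)\,j(\omega_\nu q\zeta^{-2};q^2)}\qquad(\nu=0,1,2).
\end{equation}
They correspond to the three points of order two in $(\Q/\Z)^2$, which we call \emph{half-periods}:
\[
v_0:=\left(\tfrac12,0\right),\qquad v_1:=\left(\tfrac12,\tfrac12\right),\qquad v_2:=\left(0,\tfrac12\right).
\]
Given a specialization, let $N$ be the order of $w:=(\frac12-\frac AB,-\frac{2a}b)$ in $(\Q/\Z)^2$. For $\frac hk\in\Q$, set
\[
\zeta_0:=\zeta_b^a\zeta_k^{hA},\quad q_0:=\zeta_k^{hB},\quad k':=\frac k{(k,B)},\quad n:=\frac{k'}{(k',2)},\quad \iota:=\min\left(\ord_2(k'),2\right).
\]
We call $\frac hk$ \emph{special} if $\zeta_0^{2n}=-q_0^n$, and \emph{ordinary} otherwise.

\begin{theorem}\label{thm1}
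Write $g_2$ and $T_\nu$ for $g_2(\zeta_b^aq^A;q^B)$ and $T_\nu(\zeta_b^aq^A;q^B)$.
\begin{enumerate}
\item If $N\neq2$, then $T_\nu$ cancels $g_2$ at an ordinary point if and only if $\nu\neq\iota$, and at a special point if and only if $\nu=\iota$. If $N=2$, then each $T_\nu$ with $v_\nu\not\equiv w$ cancels $g_2$ everywhere.
\item In these cases, the radial limit of $g_2-T_\nu$ is
\[
Q_{a,b,A,B,h,k}=\begin{cases}
\displaystyle-\frac1{1+q_0^n\zeta_0^{-2n}}\sum_{r=0}^{n-1}(-1)^r\zeta_0^{-2r-1}q_0^{-r^2}&\text{if $\frac hk$ is ordinary,}\\[3ex]
\displaystyle\sum_{r=0}^{n-1}(-1)^r\left(\frac{r+A/B}n-\frac12\right)\zeta_0^{-2r-1}q_0^{-r^2}&\text{if $\frac hk$ is special.}
\end{cases}
\]
\item If $N\neq2$, then two of the $T_\nu$ suffice for all of $\Q$, and no single modular expression does. One may omit any one $T_\nu$ if $N$ is odd, the one with $v_\nu\equiv\frac N2w$ if $N\equiv2\pmod4$, and either one with $v_\nu\not\equiv\frac N2w$ if $4|N$.
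\item The list $T_0,T_1,T_2$ is as short as possible: no two Jacobi forms with the weight and index of $g_2$, and with poles only at torsion points, suffice for all specializations.
\end{enumerate}
\end{theorem}

\begin{remark}
The precise form of (iv) is Proposition \ref{three}. If the zero form is not counted, as in \cite{BR}, then the bound of three forms given there drops to one (see Corollary \ref{onenonzero}). In Proposition \ref{g3prop} we also give two explicit forms for each specialization of $g_3$, covering the cases left aside in \cite{JL}.
\end{remark}

The number two is not peculiar to $g_2$. As in \cite{BR}, the shadow of a mock modular form is understood to be a cusp form.

\begin{theorem}\label{thm2}
Let $F$ be a mock modular form of weight $\kappa\in\frac12\Z$ with shadow $g$.
\begin{enumerate}
\item There are explicit modular forms $M_{\mathrm{even}}$ and $M_{\mathrm{odd}}$ of weight $\kappa$ which cancel $F$ at all $\frac hk$ with $k$ even and $k$ odd, respectively. One such pair consists of finite linear combinations of theta quotients, computed from the principal parts of $F$ at the cusps.
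\item For a second such pair, the differences $F-M_{\mathrm{even}}$ and $F-M_{\mathrm{odd}}$ are explicit series depending only on $g$. If $\kappa>-2$, then this pair is
\[
M_{\mathrm{even}}=F+\frac{\eta(2\tau)^8}{\eta(\tau)^{16}}\sum_{\substack{h/k\in\Q\\ k\text{ even}}}\frac{r_{h/k}(\tau)}{(k\tau-h)^4},\quad
M_{\mathrm{odd}}=F+\frac{\eta(\tau)^8}{256\,\eta(2\tau)^{16}}\sum_{\substack{h/k\in\Q\\ k\text{ odd}}}\frac{r_{h/k}(\tau)}{(k\tau-h)^4},
\]
where $\eta(\tau):=q^{1/24}J_1$ and $r_{h/k}$ is the period integral \eqref{period} of $g$.
\item Suppose that $g\neq0$. A single modular expression cancels $F$ on a set $S\subseteq\Q$ if and only if $S$ is disjoint from some orbit of some congruence subgroup. In particular, exactly two forms are needed for $S=\Q$.
\end{enumerate}
\end{theorem}

\begin{remark}
The formulas are given in Propositions \ref{finite} and \ref{shadow}. The bare existence of two forms already follows from the Riemann--Roch theorem, so the point of (i) and (ii) is that they are explicit. For mock theta functions of weight $\frac12$ or $\frac32$, the limits are the finite sums \eqref{bernoulli}. The theorem fails for non-cuspidal shadows (see Section 6.2).
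\end{remark}

Appell--Lerch sums with a half-period as one argument already occur in Mortenson's work on radial limits \cite{Mortenson}, and a shift by a half-period is used in Proposition 5.3 of \cite{BR}. Our main new ingredient for $g_2$ is an exact description of the cusps at which the completions of such sums vanish. It replaces the bilateral hypergeometric series of those papers.

Section 2 collects what we need about harmonic Maass forms and Appell--Lerch sums. In Section 3, we study these sums at the cusps. Theorems \ref{thm1} and \ref{thm2} are proven in Sections 4 and 5, respectively. Section 6 contains examples, the application to $g_3$, and some closing remarks.

\section{Preliminaries}

\subsection{Harmonic Maass forms}
Let $y:=\operatorname{Im}(\tau)$. For $\gamma\in\SL$ with bottom row $(c,d)$, we put $F|_\kappa\gamma(\tau):=(c\tau+d)^{-\kappa}F(\gamma\tau)$, using the principal branch. A \emph{harmonic Maass form} of weight $\kappa$ is a smooth function $\widehat F$ on $\HH$, annihilated by the weight $\kappa$ Laplacian, with two further properties. First, $\widehat F/\eta^{2\kappa}$ is invariant under a congruence subgroup. Second, for each $\gamma\in\SL$ there is a finite sum $P_\gamma=\sum_{\alpha\leq0}c_\gamma(\alpha)q^\alpha$ such that $\widehat F|_\kappa\gamma-P_\gamma$ decays exponentially as $y\to\infty$. We call $P_\gamma$ the \emph{principal part} at the cusp $\gamma\infty$. The form \emph{vanishes} at this cusp if $P_\gamma=0$, and it has a \emph{pole} there if $P_\gamma$ is not constant.

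By \cite{BF}, the function $g:=\xi_\kappa\widehat F=2iy^\kappa\overline{\partial\widehat F/\partial\overline\tau}$ is a cusp form of weight $2-\kappa$, and $\xi_\kappa(\widehat F|_\kappa\gamma)=g|_{2-\kappa}\gamma$. For a cusp $\fa\in\Q\cup\{\infty\}$, define
\begin{equation}\label{period}
g_\fa^*(\tau):=\frac1{2i}\,\overline{\int_\tau^\fa g(z)\left(\frac{z-\overline\tau}{2i}\right)^{-\kappa}dz},\qquad
r_\fa(\tau):=\frac1{2i}\,\overline{\int_\fa^{i\infty}g(z)\left(\frac{z-\overline\tau}{2i}\right)^{-\kappa}dz}.
\end{equation}
Then $r_\fa=g_\infty^*-g_\fa^*$ is holomorphic and $\xi_\kappa g_\fa^*=g$. The holomorphic function $F:=\widehat F-g_\infty^*$ is the usual holomorphic part of $\widehat F$. It is called a \emph{mock modular form} with \emph{shadow} $g$. The substitution $z\mapsto\gamma z$ gives
\begin{equation}\label{equiv}
g_{\gamma\fa}^*|_\kappa\gamma=(g|_{2-\kappa}\gamma)_\fa^*.
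\end{equation}
The next lemma translates cancellation into a statement about principal parts.

\begin{lemma}\label{cusp}
Let $F$ be as above and let $\fa\in\Q$.
\begin{enumerate}
\item If $M$ is a modular form of weight $\kappa$ and $\widehat F-M$ vanishes at $\fa$, then
\[
\lim_{t\to0^+}(F-M)(\fa+it)=2^{\kappa-1}\int_0^\infty\overline{g(\fa+is)}\,s^{-\kappa}\,ds.
\]
\item Let $M=\sum_jq^{\alpha_j}M_j$ be a modular expression cancelling $F$ at $\fa$, and let $M_0$ be the sum of its terms of weight $\kappa$ with $\alpha_j=0$. Then $\widehat F-M_0$ has no pole at $\fa$. If $M=M_0$ and $\kappa>0$, then $\widehat F-M$ vanishes at $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-g_\infty^*(\fa+it)=2^{\kappa-1}\int_t^\infty\overline{g(\fa+is)}(s+t)^{-\kappa}ds$. Since $g(\fa+is)$ decays exponentially at both ends, this converges to the value stated in (i), and (i) follows.

In (ii), we therefore know that $M-\widehat F$ is bounded on $\fa+it$. Let $\kappa_j$ be the weight of $M_j$, and collect terms so that the pairs $(\alpha_j,\kappa_j)$ are distinct, with $(\alpha_0,\kappa_0)=(0,\kappa)$. Put $G_0:=M_0-\widehat F$ and $G_j:=M_j$ for $j\ne0$. If $\fa=\frac hk=\gamma\infty$, then $\gamma^{-1}(\fa+it)=-\frac dk+\frac i{k^2t}$. Hence, for some $\varepsilon>0$,
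\[
G_j(\fa+it)=t^{-\kappa_j}\Bigg(\sum_{\alpha\leq0}a_j(\alpha)e^{-\frac{2\pi\alpha}{k^2t}}+O\left(e^{-\frac\varepsilon t}\right)\Bigg),
\]
where the $a_j(\alpha)$ are non-zero multiples of the coefficients of the principal part of $G_j$. Suppose that some $G_j$ has a pole, and let $\alpha<0$ be minimal such that some $a_j(\alpha)\neq0$. The factor multiplying $e^{-2\pi\alpha/(k^2t)}$ in $M-\widehat F$ is
\[
\sum_ja_j(\alpha)e(\alpha_j\fa)\,t^{-\kappa_j}e^{-2\pi\alpha_jt}.
\]
The functions $t^{-\kappa_j}e^{-2\pi\alpha_jt}$ are linearly independent, so this is a non-zero convergent Laurent series in $\sqrt t$. Thus $M-\widehat F$ grows exponentially, which is a contradiction. If $M=M_0$ and $\kappa>0$, then boundedness also forces $a_0(0)=0$.
\end{proof}

We obtain the following variant of the theorem of \cite{GOR}, whose proof also rests on \cite{BF}.

\begin{lemma}\label{lower}
Suppose that $g\neq0$ and that $S\subseteq\Q$ meets every orbit of every congruence subgroup on the cusps. Then no modular expression cancels $F$ on all of $S$.
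\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{cusp} (ii), $\widehat F-M_0$ has no pole at any cusp. The invariant differential $(\widehat F-M_0)g\,d\tau$ then decays at all cusps. Its exterior derivative is a non-zero constant multiple of $|g|^2y^{2-\kappa}$ times the invariant area form, so Stokes' theorem gives $g=0$.
\end{proof}

\subsection{Appell--Lerch sums}
We use the notation of Hickerson and Mortenson \cite{HM},
\[
m(x,q,z):=\frac1{j(z;q)}\sum_{r\in\Z}\frac{(-1)^rq^{\frac{r(r-1)}2}z^r}{1-q^{r-1}xz}.
\]
For a row vector $w=(\alpha,\beta)\in\Q^2$, put $w_\tau:=\alpha\tau+\beta$, $x_w:=e(w_\tau)$, and $\delta:=\frac12-\alpha$. Let $v$ be a half-period with $w\not\equiv v\pmod{\Z^2}$. We define $m_{w,v}(\tau):=m(x_w,q,x_v)$ and
\begin{align*}
R_w(\tau)&:=\frac12\sum_{r\in\Z}\left(\operatorname{sgn}\left(r+\tfrac12\right)-\operatorname{erf}\left((r+\delta)\sqrt{2\pi y}\right)\right)(-x_w)^rq^{-\frac{r(r+1)}2},\\
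\widehat m_{w,v}&:=q^{-\frac{\delta^2}2}\left(m_{w,v}-R_w\right),\qquad
\theta_w:=q^{\frac{\delta^2}2}j(x_w;q)=\sum_{r\in\Z}(-1)^re(r\beta)q^{\frac{(r-\delta)^2}2}.
\end{align*}
Let $\vartheta(u):=-iq^{1/8}e(-\frac u2)j(e(u);q)$ be Jacobi's theta function, and let $\widetilde\mu$ be Zwegers' completed Appell--Lerch sum. Comparing definitions, we find that
\[
\widehat m_{w,v}=ie\left(-\tfrac\beta2\right)q^{-\frac{\alpha^2}2}\widetilde\mu(w_\tau+v_\tau,v_\tau;\tau),\qquad
\theta_w=ie\left(\tfrac\beta2\right)q^{\frac{\alpha^2}2}\vartheta(w_\tau).
\]
The transformation laws of $\vartheta$ and $\widetilde\mu$ now read as follows.

\begin{lemma}[\cite{Zwegers}, Proposition 1.3, Lemma 1.8, and Theorem 1.11]\label{zw}
Let $\gamma\in\SL$.
\begin{enumerate}
\item Up to multiplication by roots of unity, $\widehat m_{w,v}$ and $\theta_w$ depend only on $w$ and $v$ modulo $\Z^2$, and satisfy $\widehat m_{w,v}|_{\frac12}\gamma=\widehat m_{w\gamma,v\gamma}$ and $\theta_w|_{\frac12}\gamma=\theta_{w\gamma}$. If $Nw\in\Z^2$, then the orders of these roots of unity divide $\operatorname{lcm}(8,2N^2)$. They cancel in the product $\theta_w\widehat m_{w,v}$.
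\item The function $\widehat m_{w,v}$ is a harmonic Maass form of weight $\frac12$. Its holomorphic part differs from $q^{-\delta^2/2}m_{w,v}$ by a finite linear combination of powers of $q$, and its shadow is a non-zero multiple of
\[
\sum_{r\in\Z}(-1)^r(r+\delta)e(-r\beta)q^{\frac{(r+\delta)^2}2}.
\]
\end{enumerate}
\end{lemma}

\begin{remark}
This shadow is zero only if $w$ is a half-period. Indeed, for $0\le\delta<1$, two terms can cancel only if $\delta\in\{0,\frac12\}$. The leading terms then cancel only if $2\beta\in\Z$ or $\beta\in\frac12+\Z$, respectively.
\end{remark}

\subsection{Some identities for $q$-series}
Changing the last argument of $m$ produces a theta quotient (\cite{Zwegers}, Proposition 1.4 (7); see also \cite{HM}):
\begin{equation}\label{change}
m(x,q,z_1)-m(x,q,z_0)=\frac{z_0J_1^3\,j(z_1/z_0;q)\,j(xz_0z_1;q)}{j(z_0;q)\,j(z_1;q)\,j(xz_0;q)\,j(xz_1;q)}.
\end{equation}
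This explains the origin of the products \eqref{Tdef}.

\begin{lemma}\label{g2m}
For $\nu=0,1,2$, we have $g_2(\zeta;q)-T_\nu(\zeta;q)=-\zeta^{-1}m(q\zeta^{-2},q^2,\omega_\nu)$.
\end{lemma}

\begin{proof}
Note that $T_0=J_2^3/(j(q;q^2)j(\zeta^2;q^2))$. For $\nu=0$, the claim is therefore Kang's identity (\cite{Kang}, Theorem 1.1), written in terms of $m$. Using \eqref{change}, $j(x;q)=j(q/x;q)$, and $j(x;q^2)j(qx;q^2)=j(x;q)J_2^2/J_1$, we obtain
\[
m(q\zeta^{-2},q^2,\omega_\nu)-m(q\zeta^{-2},q^2,\zeta)=\zeta\,T_\nu(\zeta;q).
\]
Hence $T_\nu-\zeta^{-1}m(q\zeta^{-2},q^2,\omega_\nu)$ does not depend on $\nu$.
\end{proof}

We also need the logarithmic derivative
\[
Z(x):=x\frac{\partial}{\partial x}\log j(x;q)=-\sum_{r\geq0}\frac{xq^r}{1-xq^r}+\sum_{r\geq1}\frac{x^{-1}q^r}{1-x^{-1}q^r},
\]
which satisfies $Z(qx)=Z(x)-1$, $Z(-1)=\frac12$, and $Z(\pm q^{1/2})=0$. For a half-period $v$ and $x=e(u)$, we set
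\begin{equation}\label{Ddef}
D_v(u;\tau):=Z(x)+Z(x_v)-Z(xx_v)-\frac12=-\frac1{4\pi i}\,\frac{\wp'(u)}{\wp(u)-\wp(v_\tau)}.
\end{equation}
The second equality is the addition theorem for the Weierstrass zeta function of $\Z\tau+\Z$. Thus $D_v$ is elliptic, its only poles are simple ones at $0$ and $v_\tau$, with residues $\frac1{2\pi i}$ and $-\frac1{2\pi i}$, and
\begin{equation}\label{Dtrans}
(c\tau+d)^{-1}D_v\left(\frac u{c\tau+d};\gamma\tau\right)=D_{v\gamma}(u;\tau).
\end{equation}
Its zeros are the other two half-periods. If $v'$ is one of them, then it follows that
\begin{equation}\label{Dprod}
D_v(u;\tau)=-\frac{J_1^3\,j(x_v;q)\,j(xx_{v'};q)\,j(xx_v/x_{v'};q)}{j(x_{v'};q)\,j(x_v/x_{v'};q)\,j(x;q)\,j(xx_v;q)}.
\end{equation}
Finally, by \eqref{change}, the functions $j(x;q)m(x,q,z)$ and $Z(z)-Z(xz)$ are invariant under $z\mapsto qz$ and have the same poles and residues in $z$. Therefore
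\begin{equation}\label{indep}
j(x;q)\,m(x,q,x_v)-D_v(u;\tau)\quad\text{does not depend on }v.
\end{equation}

\section{Appell--Lerch sums at the cusps}

For a cusp $\fa=\frac hk$ and $w=(\alpha,\beta)$, let
\[
\ell_\fa(w):=h\alpha+k\beta\in\Q/\Z.
\]
If $\fa=\gamma\infty$, then this is the first coordinate of $\pm w\gamma$. Note that $\ell_\fa$ takes the value $0$ at exactly one half-period, and the value $\frac12$ at the other two.

\subsection{Vanishing of the completion}
The following lemma is the key to Theorem \ref{thm1}.

\begin{lemma}\label{key}
Let $v$ be a half-period. If $w$ is not a half-period, then $\widehat m_{w,v}$ vanishes at $\fa$ if and only if exactly one of $\ell_\fa(v)$ and $\ell_\fa(w)$ equals $\frac12$. If $w\not\equiv v$ is a half-period, then $\widehat m_{w,v}$ vanishes at every cusp.
\end{lemma}

\begin{proof}
By Lemma \ref{zw} (i), we may assume that $\fa=\infty$, that $x_v\in\{\pm q^{1/2},-1\}$, and that $-\frac12<\alpha\leq\frac12$. Then $0\leq\delta<1$, and $\ell_\fa(w)=\frac12$ means that $\delta=0$. All limits below are taken as $y\to\infty$.

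If $r+\delta\neq0$, then $r+\delta$ and $r+\frac12$ have the same sign. Since $1-\operatorname{erf}(t)\leq e^{-t^2}$ for $t\geq0$, the $r$-th term of $q^{-\delta^2/2}R_w$ is then at most $e^{-\pi(r+\delta)^2y}$ in absolute value. Hence $q^{-\delta^2/2}R_w$ tends to $0$ if $\delta>0$, and to $\frac12$ if $\delta=0$.

Suppose first that $\ell_\fa(v)=\frac12$, so that $x_v=\epsilon q^{1/2}$ with $\epsilon=\pm1$. With $\chi:=\epsilon e(\beta)$, we have
\[
m_{w,v}=\frac1{j(\epsilon q^{1/2};q)}\sum_{r\in\Z}\frac{(-\epsilon)^rq^{\frac{r^2}2}}{1-\chi q^{r-\delta}},\qquad j(\epsilon q^{1/2};q)\to1.
\]
If $\delta>0$, then $m_{w,v}=O(|q|^{\min(\delta,1/2)})$. As $\min(\delta,\frac12)>\frac{\delta^2}2$, we get $\widehat m_{w,v}\to0$. If $\delta=0$, then $\chi\neq1$ because $w\not\equiv v$, and
\begin{equation}\label{constant}
\widehat m_{w,v}\to\frac1{1-\chi}-\frac12=\frac{1+\chi}{2(1-\chi)}.
\end{equation}
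This is zero precisely if $\chi=-1$, that is, if $w$ is a half-period.

Now suppose that $\ell_\fa(v)=0$, so that $x_v=-1$. In this case the term $r=1$ dominates, and
\[
m_{w,v}=\frac1{j(-1;q)}\sum_{r\in\Z}\frac{q^{\frac{r(r-1)}2}}{1+e(\beta)q^{r-1+\alpha}}\sim\frac1{2\left(1+e(\beta)q^\alpha\right)}.
\]
If $\delta=0$, then $\widehat m_{w,v}\to\frac12-\frac12=0$. If $\delta>0$, then the leading exponent of $q^{-\delta^2/2}m_{w,v}$ is
\[
\max(0,-\alpha)-\tfrac12\left(\tfrac12-\alpha\right)^2=-\tfrac12\left(\tfrac12-|\alpha|\right)^2<0,
\]
so $\widehat m_{w,v}$ has a pole. This last case does not occur when $w\not\equiv v$ is a half-period.
\end{proof}

\subsection{The radial limits}
We next evaluate $R_w$ at rational points, by a method familiar from partial theta functions \cite{LZ,Folsom}. For $\fa=\frac hk$, put $x_0:=e(\alpha\fa+\beta)$, so that $x_0^k=e(\ell_\fa(w))$. Let $c_r:=(-x_0)^r\zeta_k^{-hr(r+1)/2}$ and
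\begin{equation}\label{Ldef}
L_w(\fa):=\begin{cases}
\displaystyle\frac1{1+x_0^k}\sum_{r=0}^{k-1}c_r&\text{if }\ell_\fa(w)\neq\frac12,\\[3ex]
\displaystyle\sum_{r=0}^{k-1}\left(\frac12-\frac{r+\delta}k\right)c_r&\text{if }\ell_\fa(w)=\frac12.
\end{cases}
\end{equation}

\begin{lemma}\label{Rlimit}
We have $R_w(\fa+iy)\to L_w(\fa)$ as $y\to0^+$. Consequently, $m_{w,v}(\fa+iy)$ tends to $L_w(\fa)$ if $\widehat m_{w,v}$ vanishes at $\fa$, and it is unbounded otherwise.
\end{lemma}

\begin{proof}
The function $\varphi(s):=(1-\operatorname{erf}(\sqrt{2\pi}s))e^{\pi s^2}$ is smooth on $\R$, has $\varphi(0)=1$, and decays rapidly with all of its derivatives as $s\to+\infty$. For $|\epsilon|=1$ and $\sigma\in\R$, let $\Sigma(\epsilon,\sigma):=\sum_{p\geq0}\epsilon^p\varphi((p+\sigma)k\sqrt y)$. Summation by parts and the Euler--Maclaurin formula give, as $y\to0^+$,
\[
\Sigma(\epsilon,\sigma)=\frac1{1-\epsilon}+o(1)\quad(\epsilon\neq1),\qquad
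\Sigma(1,\sigma)=\frac1{k\sqrt y}\int_0^\infty\varphi(s)ds+\frac12-\sigma+o(1).
\]
We have $c_{r+k}=\epsilon c_r$ with $\epsilon:=-x_0^k$. Splitting the sum defining $R_w$ by sign and by residue class modulo $k$, we obtain
\[
R_w(\fa+iy)=\frac{e^{-\pi\delta^2y}}2\sum_{r=0}^{k-1}c_r\left(\Sigma\left(\epsilon,\frac{r+\delta}k\right)-\epsilon^{-1}\Sigma\left(\epsilon^{-1},1-\frac{r+\delta}k\right)\right).
\]
The bracket tends to $\frac2{1-\epsilon}$ if $\epsilon\neq1$. If $\epsilon=1$, then the integrals cancel and it tends to $1-\frac{2(r+\delta)}k$. This proves the first claim. The second follows, since a harmonic Maass form of positive weight tends radially to zero at a cusp where it vanishes and is unbounded at any other.
\end{proof}

\subsection{Removing the constant term}
For sums of several Appell--Lerch sums, it helps to have a condition on $\fa$ which does not involve $w$. We achieve this by subtracting one more product. This is only used in Section 6. Let $N$ be the order of $w$ modulo $\Z^2$. Put $C_{w,v}:=0$ if $N\leq2$, and otherwise
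\[
C_{w,v}(\tau):=\frac{D_v(w_\tau;\tau)}{j(x_w;q)}\left(\frac{\theta_w}{\theta_v}\right)^{8N^2}.
\]
By \eqref{Dprod}, this is a theta quotient, and $q^{-\delta^2/2}C_{w,v}$ is a modular form of weight $\frac12$.

\begin{lemma}\label{robust}
If $w\not\equiv v$ and $\ell_\fa(v)=\frac12$, then $m_{w,v}-C_{w,v}$ has radial limit $L_w(\fa)$ at $\fa$.
\end{lemma}

\begin{proof}
For $N\leq2$, this is contained in Lemmas \ref{key} and \ref{Rlimit}. For $N>2$, it suffices to show that
\[
\widehat m_{w,v}-q^{-\frac{\delta^2}2}C_{w,v}=\frac1{\theta_w}\left(\theta_w\widehat m_{w,v}-D_v(w_\tau;\tau)\left(\frac{\theta_w}{\theta_v}\right)^{8N^2}\right)
\]
vanishes at $\fa$. By Lemma \ref{zw} (i) and \eqref{Dtrans}, both terms in the bracket transform without any root of unity. We may thus assume again that $\fa=\infty$, $x_v=\epsilon q^{1/2}$, and $0\leq\delta<1$. Then $\theta_v\to1$, and $D_v(w_\tau;\tau)$ is bounded by \eqref{Ddef}. If $\delta>0$, then $\theta_w\to0$ and $\widehat m_{w,v}\to0$, and we are done. If $\delta=0$, then $\theta_w\to1$, $Z(x_w)\to0$, and $x_wx_v=\chi q$. Hence $D_v(w_\tau;\tau)\to\frac\chi{1-\chi}+\frac12$, which agrees with \eqref{constant}.
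\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{A fixed specialization}

\begin{proof}[Proof of Theorem \ref{thm1} \textup{(i)--(iii)}]
For $w=(\frac12-\frac AB,-\frac{2a}b)$, we have $\delta=\frac AB$. If $v_\nu\not\equiv w$, then $T_\nu$ is defined at the specialization, and Lemma \ref{g2m} becomes
\begin{equation}\label{special}
g_2\left(\zeta_b^aq^A;q^B\right)-T_\nu\left(\zeta_b^aq^A;q^B\right)=-\zeta_b^{-a}q^{-A}\,m_{w,v_\nu}(2B\tau).
\end{equation}
The relevant cusp is $\fa:=\frac{2Bh}k$, which equals $\frac Hn$ in lowest terms for some $H\in\Z$. According as $\iota=0$, $1$, or $2$, the pair $(H,n)$ is congruent to $(0,1)$, $(1,1)$, or $(1,0)$ modulo $2$. Thus $\ell_\fa(v_\nu)=0$ precisely if $\nu=\iota$. Moreover $x_0=q_0\zeta_0^{-2}$, so $\frac hk$ is special precisely if $\ell_\fa(w)=\frac12$. Lemmas \ref{key} and \ref{Rlimit} now give (i). They also give (ii), since $c_r=(-1)^r\zeta_0^{-2r}q_0^{-r^2}$.

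We turn to (iii). At an ordinary point, two of the three products cancel $g_2$. We may therefore omit $T_\nu$ provided that $\ell_\fa(v_\nu)\neq0$ whenever $\ell_\fa(w)=\frac12$. If $N$ is odd, then $\ell_\fa(w)$ is never $\frac12$. If $N$ is even, then $\frac N2w$ is a half-period, and $\ell_\fa(w)=\frac12$ implies that $\ell_\fa(\frac N2w)=\frac N4$. For $N\equiv2\pmod4$, this is non-zero. For $4|N$, it is zero, so that $\ell_\fa$ is non-zero at the other two half-periods. This proves the stated rule.

Finally, suppose that $N\neq2$ and that one modular expression cancels $g_2$ on $\Q$. By \eqref{special} and Lemma \ref{zw} (ii), some modular expression then cancels the holomorphic part of $\widehat m_{w,v_0}$ on $\Q$. The shadow of this function is non-zero, which contradicts Lemma \ref{lower}.
\end{proof}

\subsection{All specializations at once}
We first specify the functions allowed in (iv). For $\kappa\in\Z$ and a meromorphic function $f$ on $\C\times\HH$, let $f|_\kappa\gamma(u;\tau):=(c\tau+d)^{-\kappa}f(\frac u{c\tau+d};\gamma\tau)$. We call $f$ an \emph{elliptic form} of weight $\kappa$ if there is $K\in8\N$ with the following properties:
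\begin{itemize}
\item $f$ is periodic in $u$ under $K(\Z\tau+\Z)$, and $f|_\kappa\gamma=f$ for $\gamma\in\Gamma(K)$;
\item for every $\gamma\in\SL$, the function $\vartheta(Ku)^K(f|_\kappa\gamma)$ is holomorphic, with an expansion $\sum_{p,r\in\frac1K\Z}c(p,r)q^pe(ru)$ in which $p$ is bounded below.
\end{itemize}
If $f$ has no pole along $u=w_\tau$, then $f(w_\tau;\tau)$ is a modular form of weight $\kappa$.

In this subsection, we regard $g_2$ and the $T_\nu$ as functions of $(u;\tau)$ by evaluating them at $(\zeta;q^{1/2})$ with $\zeta:=e(\frac\tau4-\frac u2)$. The specialization attached to $w$ is then $u=w_\tau$, followed by $\tau\mapsto2B\tau$. A \emph{Jacobi candidate} is the product of $T_0$ and an elliptic form of weight $0$. In other words, it is a meromorphic Jacobi form of any level, with the weight, index, and normalization of $g_2$, whose poles lie at torsion points. The zero function and the $T_\nu$ are examples.

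\begin{proposition}\label{three}
There are no two Jacobi candidates $\Phi_1,\Phi_2$ such that, for every specialization and every rational point, one of them is defined at that specialization and cancels $g_2$ at that point.
\end{proposition}

For the proof, we need to measure elliptic forms along horizontal lines. Let $f\neq0$ be an elliptic form and write $\vartheta(Ku)^Kf=\sum c(p,r)q^pe(ru)$. Since this function is quasi-periodic in $u$ and $p$ is bounded below, we have $p\geq\varepsilon r^2-O(1)$ whenever $c(p,r)\ne0$, for some $\varepsilon>0$. Thus $\min\{p+rs\colon c(p,r)\neq0\}$ exists and is continuous in $s\in\R$. Let $\ord_s(f)$ be this minimum less the corresponding one for $\vartheta(Ku)^K$, and put $\ord_s(0):=\infty$. For $s\in\Q$, the function $q^{-\ord_s(f)}f(s\tau+t;\tau)$ converges as $y\to\infty$ to a non-zero rational function of $e(t/K)$, locally uniformly for $t\in\C\setminus\frac1K\Z$. This has three consequences for rational $s$.
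\begin{itemize}
\item[(a)] If $f(s\tau+t;\tau)\to0$ for infinitely many $t\in[0,1]$, then $\ord_s(f)>0$.
\item[(b)] For $t\in\Q$, the residue of $f$ at $u=s\tau+t$ is $O(|q|^{\ord_s(f)})$.
\item[(c)] If $f$ has no poles in the strip $s_1y<\operatorname{Im}(u)<s_2y$, then its mean $\frac1K\int_0^Kf(u+t;\tau)dt$ is independent of $u$ in this strip, and it is $O(|q|^{\ord_s(f)})$ for each $s\in[s_1,s_2]$.
\end{itemize}
For (b), one integrates over a small circle. For (c), one takes $u=s\tau\pm i$ in the strip.

\begin{proof}[Proof of Proposition \ref{three}]
Suppose that $\Phi_1$ and $\Phi_2$ exist. We show that their residues give rise to constants, and that each half-period determines these constants for one of the two functions.

For $i=1,2$, put
\[
f_i:=\zeta\,j(e(u);q)\,(\Phi_i-T_\nu)+D_{v_\nu}.
\]
By Lemma \ref{g2m} and \eqref{indep}, this does not depend on $\nu$. It is an elliptic form of weight $1$, because $D_{v_0}$ and
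\[
\zeta\,j(e(u);q)\,T_0=\frac{\sqrt{-1}\,\eta^3\,\vartheta(u)}{j(q^{1/2};q)\,j(q^{1/2}e(u);q)}
\]
are. Fix a common value of $K$ for $f_1$, $f_2$, and the $D_v$. If $w$ is not a half-period, then two forms are needed by Theorem \ref{thm1} (iii), so both $\Phi_i$ are regular along $u=w_\tau$. Hence the poles of $f_i$ lie in $\frac12(\Z\tau+\Z)$, and its residue at each point of $\Z\tau+\Z$ is that of $D_{v_\nu}$. For a half-period $v$ and an elliptic form $f$ of weight $1$, define
\[
\rho_v(f):=-\frac{2\pi\sqrt{-1}}{K^2}\sum_{P\in(v+\Z^2)/K\Z^2}\operatorname*{Res}_{u=P_\tau}f(u;\tau).
\]
We have $\rho_v(f)(\gamma\tau)=\rho_{v\gamma}(f|_1\gamma)(\tau)$. In particular, the six functions $\rho_v(f_i)$ are holomorphic on $\HH$ and invariant under $\Gamma(K)$. By the residue theorem,
\begin{equation}\label{ressum}
\rho_{v_0}(f_i)+\rho_{v_1}(f_i)+\rho_{v_2}(f_i)=1.
\end{equation}

Now fix a rational cusp $\fa=\gamma\infty$ and put $h_i:=f_i|_1\gamma$. For $s\in\Q$, let $v(s):=v_2$ if $s\in\frac12+\Z$, and $v(s):=v_0$ otherwise. We say that \emph{$s$ belongs to $i$} if $\ord_s(h_i-D_{v(s)})>0$.

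Every $s\in\Q$ belongs to $1$ or $2$. To see this, take $t\in\Q\setminus\frac12\Z$, put $w:=(s,t)\gamma^{-1}$, and choose $\nu$ with $v_\nu\gamma\equiv v(s)$. By Lemmas \ref{key} and \ref{Rlimit}, $T_\nu$ cancels the specialization of $g_2$ at $\fa$. By assumption, so does some $\Phi_i$. The weight $\frac12$ modular form $(f_i-D_{v_\nu})(w_\tau;\tau)/\theta_w$ is then radially bounded at $\fa$, so it vanishes there. Since $\theta_w$ has no poles, we obtain $(h_i-D_{v(s)})(s\tau+t;\tau)\to0$ as $y\to\infty$. One value of $i$ occurs for infinitely many $t\in[0,1]$, and (a) applies.

Next, consider the strips $\frac p2y<\operatorname{Im}(u)<\frac{p+1}2y$ for $p\in\Z$, which contain no poles. The mean of $Z(e(u))$ on the line $\operatorname{Im}(u)=sy$ is $-\lfloor s\rfloor$ for $s\notin\Z$. By \eqref{Ddef}, on each strip $D_{v_2}$ has mean $0$ and $D_{v_0}$ has mean $\pm\frac12$. Suppose that $s_0\in\frac12+\Z$ belongs to $i$. By (c), the means of $h_i$ on the two adjacent strips tend to $0$. By (c) again, no other rational point of $[s_0-\frac12,s_0+\frac12]$ belongs to $i$, so all of these points belong to the other index $i'$. Since $s_0\pm\frac12$ belong to $i'$, the same argument shows that $s_0\pm1$ do not. By induction, all of $\frac12+\Z$ belongs to $i$, and all other rational numbers belong to $i'$.

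The points congruent to $v_0$ and $v_1$ lie on the lines with $s\in\frac12+\Z$, where $D_{v_2}$ has no poles. By (b), $\rho_{v_0}(h_i)$ and $\rho_{v_1}(h_i)$ tend to $0$, and so $\rho_{v_2}(h_i)\to1$ by \eqref{ressum}. For the other index, continuity gives $\ord_s(h_{i'}-D_{v_0})\geq0$ for all $s$, so the three functions $\rho_v(h_{i'})$ are bounded by (b).

Thus all six functions $\rho_v(f_1)$, $\rho_v(f_2)$ are bounded at every cusp, and hence they are constant. Moreover, let $v$ be the half-period with $\ell_\fa(v)=0$, so that $v\gamma\equiv v_2$. We have found an index $i$ with $\rho_v(f_i)=1$ and $\rho_{v'}(f_i)=0$ for both $v'\neq v$. All three half-periods occur as $v$ when $\fa$ varies, and they require three different indices. This is a contradiction.
\end{proof}

\section{Proof and explicit statement of Theorem \ref{thm2}}

In this section, $\mathcal A$ denotes either the set of cusps with even denominator, including $\infty=\frac10$, or the set of cusps with odd denominator. By Lemma \ref{cusp} (i), our task for parts (i) and (ii) is to find a modular form $M_{\mathcal A}$ of weight $\kappa$ such that $\widehat F-M_{\mathcal A}$ vanishes on $\mathcal A$.

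\subsection{Construction from the principal parts}
It is known that modular functions are sums of modular units \cite{EKS}. We use Lagrange interpolation to obtain a constructive version which also applies to principal parts.

Choose an even $K\geq4$ such that $\widehat F/\eta^{2\kappa}$ is invariant under $\Gamma(K)$. For $\sigma\in\SL$, let $P_\sigma$ be the principal part of $\widehat F|_\kappa\sigma$, and put $f_\sigma:=P_\sigma/(\eta^{2\kappa}|_\kappa\sigma)$. This is a Laurent series in $q^{1/K}$ which depends only on the coset $\pm\Gamma(K)\sigma$. Multiplying $\sigma$ on the right by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ replaces $\tau$ by $\tau+1$. For non-zero $w\in(\frac1K\Z/\Z)^2$, let
\[
p_w(\tau):=\frac{\wp(w_\tau)-\wp(\frac\tau2)}{\wp(\frac12)-\wp(\frac\tau2)},\qquad\text{so that}\quad p_w\circ\gamma=p_{w\gamma}\quad\text{for }\gamma\in\Gamma(2).
\]
By the identity $\wp(u)-\wp(u')=-\vartheta'(0)^2\frac{\vartheta(u+u')\vartheta(u-u')}{\vartheta(u)^2\vartheta(u')^2}$, the functions $p_w$ and $p_w-p_{w'}$ are theta quotients, and the latter has no zeros in $\HH$ unless $w'=\pm w$. Let $w_1:=(\frac1K,0)$, $w_2:=(0,\frac1K)$, and $w_3:=w_1+w_2$. We define finitely many modular functions $b_\bn$, each a linear combination of theta quotients, by
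\[
\prod_{r=1}^3\ \prod_{w\neq0,\pm w_r}\frac{X_r-p_w}{p_{w_r}-p_w}=:\sum_{\bn}b_\bn X_1^{n_1}X_2^{n_2}X_3^{n_3}.
\]
With $p^\bn:=p_{w_1}^{n_1}p_{w_2}^{n_2}p_{w_3}^{n_3}$, put
\[
\psi_{\bn,\sigma}:=\sum_{\gamma\in\pm\Gamma(K)\backslash\Gamma(2)}(p^\bn\circ\gamma\sigma)\,f_{\gamma\sigma}.
\]
This depends only on $\Gamma(2)\sigma$ and is compatible with translations in the same way as $f_\sigma$. It is therefore a Laurent series in $q^{1/2}$, and it defines a Laurent series in a local coordinate at the cusp $\sigma\infty$ of $\Gamma(2)$. Recall the Hauptmodul $\lambda$ for this group, given by
\[
\lambda=\frac{16\,\eta(\frac\tau2)^8\eta(2\tau)^{16}}{\eta(\tau)^{24}},\qquad1-\lambda=\frac{\eta(\frac\tau2)^{16}\eta(2\tau)^8}{\eta(\tau)^{24}}.
\]
It has the value $0$ at cusps with even denominator, and the value $1$ or $\infty$ at the others.

Choose $C$ so large that $q^C\eta^{2\kappa}(b_\bn\circ\sigma)\to0$ as $y\to\infty$ for all $\bn$ and $\sigma$. Then choose $\Psi_\bn\in\C[\lambda,\lambda^{-1},(1-\lambda)^{-1}]$ with
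\begin{equation}\label{interp}
\Psi_\bn\circ\sigma=\psi_{\bn,\sigma}+O\left(|q|^C\right)\qquad\text{whenever }\sigma\infty\in\mathcal A.
\end{equation}
In the even case, one simply truncates a Laurent series in $\lambda$. In the odd case, one clears denominators and applies Hermite interpolation in the variable $\lambda^{-1}$ at the points $0$ and $1$.

\begin{proposition}\label{finite}
The function $M_{\mathcal A}:=\eta^{2\kappa}\sum_\bn b_\bn\Psi_\bn$ is a modular form of weight $\kappa$ and a finite linear combination of theta quotients, and $\widehat F-M_{\mathcal A}$ vanishes on $\mathcal A$.
\end{proposition}

\begin{proof}
Only the last claim needs proof. If $w_r\gamma=\pm w_r$ for $r=1,2,3$, then the three signs agree, so $\gamma\in\pm\Gamma(K)$. By the definition of $b_\bn$, the sum $\sum_\bn b_\bn\,(p^\bn\circ\gamma)$ is thus $1$ for $\gamma\in\pm\Gamma(K)$ and $0$ for all other $\gamma\in\Gamma(2)$. Consequently $\sum_\bn(b_\bn\circ\sigma)\psi_{\bn,\sigma}=f_\sigma$. For $\sigma\infty\in\mathcal A$, we conclude from \eqref{interp} that
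\[
M_{\mathcal A}|_\kappa\sigma-P_\sigma=\left(\eta^{2\kappa}|_\kappa\sigma\right)\sum_\bn(b_\bn\circ\sigma)\left(\Psi_\bn\circ\sigma-\psi_{\bn,\sigma}\right)\to0.\qedhere
\]
\end{proof}

\subsection{Construction from the shadow}
Here the idea is to average the Eichler integrals $g_\fa^*$ over all base points $\fa\in\mathcal A$. Such averages are the generalized Poincar\'e series used in Eichler cohomology, in particular by Knopp \cite{Knopp}. In general, they acquire poles at the zeros of the Eisenstein series by which one divides. We avoid this by using
\[
E_{\mathcal A}(\tau):=\sum_{\frac hk\in\mathcal A}\frac1{(k\tau-h)^4}=\begin{cases}\eta(\tau)^{16}/\eta(2\tau)^8&\text{in the even case,}\\256\,\eta(2\tau)^{16}/\eta(\tau)^8&\text{in the odd case.}\end{cases}
\]
These classical identities hold because both sides are holomorphic forms of weight $4$ on $\Gamma_0(2)$ with the same values at the two cusps. Thus $E_{\mathcal A}$ vanishes neither on $\HH$ nor on $\mathcal A$.

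Fix $l\in\N$ with $4l+\kappa>2$. The form $E_{\mathcal A}^l$ vanishes at the cusps outside $\mathcal A$. It is therefore a finite linear combination of the Eisenstein series and the cuspidal Poincar\'e series of weight $4l$ on $\Gamma_0(2)$ attached to the cusp class $\mathcal A$. The terms of these series are indexed by $\mathcal A$, so we obtain holomorphic functions $\phi_\fa$ with
\begin{equation}\label{poincare}
E_{\mathcal A}^l=\sum_{\fa\in\mathcal A}\phi_\fa,\qquad\phi_{h/k}(\tau)\ll|k\tau-h|^{-4l},\qquad\phi_{\gamma\fa}|_{4l}\gamma=\phi_\fa\quad(\gamma\in\Gamma_0(2)).
\end{equation}
If $\kappa>-2$, then we take $l=1$ and $\phi_{h/k}=(k\tau-h)^{-4}$. Since $r_\infty=0$, the next result then gives the formulas in Theorem \ref{thm2} (ii).

\begin{proposition}\label{shadow}
The series in
\[
M_{\mathcal A}:=F+E_{\mathcal A}^{-l}\sum_{\fa\in\mathcal A}\phi_\fa\,r_\fa
\]
converges absolutely and locally uniformly. The function $M_{\mathcal A}$ is a modular form of weight $\kappa$, and $\widehat F-M_{\mathcal A}$ vanishes on $\mathcal A$.
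\end{proposition}

\begin{proof}
Choose $p>0$ with $p\geq\frac\kappa2$ and $s:=4l+\kappa-2p>2$. (If $\kappa>0$, take $p=\frac\kappa2$, and otherwise take $p$ small.) Up to constants of absolute value one, there are only finitely many forms $g|_{2-\kappa}\gamma$, and each is $\ll y^{\kappa/2-1}e^{-\varepsilon y}$ on $\HH$. Hence, uniformly in $\gamma\in\SL$ and $\tau\in\HH$,
\[
(g|_{2-\kappa}\gamma)_\infty^*(\tau)\ll\int_y^\infty t^{\frac\kappa2-1}(t+y)^{-\kappa}e^{-\varepsilon t}dt\ll\int_y^\infty t^{-p-1}dt\ll y^{-p}.
\]
By \eqref{equiv}, this gives $g_{h/k}^*(\tau)\ll y^{-p}|k\tau-h|^{2p-\kappa}$. Thus $G:=\sum_{\fa\in\mathcal A}\phi_\fa g_\fa^*$ converges absolutely and locally uniformly. So does the series in the proposition, as $r_\fa=g_\infty^*-g_\fa^*$. In particular, $M_{\mathcal A}$ is holomorphic on $\HH$, and \eqref{poincare} yields
\[
\widehat F-M_{\mathcal A}=E_{\mathcal A}^{-l}\,G.
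\]
By \eqref{equiv} and \eqref{poincare}, the right-hand side transforms like $\widehat F$ under the intersection of $\Gamma_0(2)$ with the group of $\widehat F$. Our bounds also show that, for every $\gamma\in\SL$,
\[
G|_{4l+\kappa}\gamma(\tau)\ll y^{-p}\sum_{\frac hk\in\Q\cup\{\infty\}}|k\tau-h|^{-s},
\]
which tends to $0$ uniformly as $y\to\infty$. It follows that $M_{\mathcal A}$ grows at most exponentially at each cusp, so it is a modular form. If $\gamma\infty\in\mathcal A$, then $E_{\mathcal A}|_4\gamma$ has a non-zero limit, and so $(\widehat F-M_{\mathcal A})|_\kappa\gamma\to0$.
\end{proof}

For both constructions, the radial limits are given by Lemma \ref{cusp} (i). They are the twisted $L$-values studied in \cite{CLR,BR2}. Suppose that $\kappa\in\{\frac12,\frac32\}$ and $g=\sum_{r\geq1}\psi(r)r^{3/2-\kappa}q^{dr^2}$, with $\psi$ periodic and $d\in\Q_{>0}$. Let $P$ be a period of $\psi_\fa(r):=\overline{\psi(r)}e(-dr^2\fa)$. By analytic continuation of the Mellin transform, the limit at $\fa$ is $(4\pi d)^{\kappa-1}\Gamma(1-\kappa)L(\frac12-\kappa,\psi_\fa)$. In terms of Bernoulli polynomials, this equals (cf. \cite{LZ})
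\begin{equation}\label{bernoulli}
-(4\pi d)^{\kappa-1}\Gamma(1-\kappa)\,\frac{P^{\kappa-\frac12}}{\kappa+\frac12}\sum_{r=1}^P\psi_\fa(r)B_{\kappa+\frac12}\left(\frac rP\right).
\end{equation}
If $g$ is a sum of such theta functions, then one adds the corresponding values.

\subsection{Sets on which one form suffices}

\begin{proof}[Proof of Theorem \ref{thm2} \textup{(iii)}]
The condition is necessary by Lemma \ref{lower}. Conversely, suppose that $S$ is disjoint from an orbit $\Gamma(K)\fa_0$. Replacing $K$ by a multiple, we may assume that it is as in Section 5.1. We apply the Riemann--Roch theorem to the modular curve $X(K)$, allowing a pole of large order at $\fa_0$. This gives a modular function $f$ on $\Gamma(K)$, holomorphic on $\HH$, such that $f\circ\sigma$ agrees with $f_\sigma$ to any prescribed order whenever $\sigma\infty\notin\Gamma(K)\fa_0$. If this order is large enough, then $\widehat F-\eta^{2\kappa}f$ vanishes on $S$, and Lemma \ref{cusp} (i) applies.
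\end{proof}

\begin{corollary}\label{onenonzero}
For each specialization of $g_2$, there is one modular form of weight $\frac12$ which, after multiplication by a power of $q$, cancels $g_2$ at every rational point where $g_2$ is unbounded.
\end{corollary}

\begin{proof}
By Theorem \ref{thm1} (i), we may assume that $w$ is not a half-period. We work in the variable $2B\tau$. Up to a constant and a power of $q$, $T_0$ equals $\eta^3/(\theta_{v_0}\theta_{v_0-w})$. By \eqref{special}, the same normalization turns $g_2$ into a mock modular form $F$ of weight $\frac12$, plus a finite linear combination of powers of $q$.

Both cusps $\fa=1$ and $\fa=\frac12$ satisfy $\ell_\fa(v_0)=\frac12$. Since $w\not\equiv v_0$, at least one of them has $\ell_\fa(w)\neq\frac12$. At this cusp $T_0$ cancels $g_2$. Moreover, $T_0$ tends to zero there, because $\eta^3$, $\theta_{v_0}$, and $\theta_{v_0-w}$ have orders $\frac18$, $0$, and less than $\frac18$, respectively. By Lemma \ref{cusp} (ii), $\widehat F$ vanishes at $\fa$, so $F$ is bounded at each point of a whole orbit. Now apply the preceding proof to the complement of this orbit.
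\end{proof}

\section{Examples and concluding remarks}

\subsection{Examples}
We first revisit the example of \cite{BR}, the second order mock theta function $B(q)=g_2(q;q^2)$. Here $w=(0,0)$, so every point is ordinary, and
\[
T_0(q;q^2)=\frac{J_4^5}{J_2^4},\qquad T_2(q;q^2)=\frac{J_2^6J_4^3}{4qJ_1^4J_8^4}.
\]
The first product cancels $B(q)$ if and only if $4|k$, and the second if and only if $8\nmid k$. The three hypergeometric sums in Lemma 6.1 of \cite{BR} are replaced by the single formula
\[
Q_{0,1,1,2,h,k}=-\frac12\sum_{r=0}^{\frac k{(k,4)}-1}(-1)^r\zeta_k^{-h(2r^2+2r+1)}.
\]

Special points do occur for $g_2(q^2;q^5)$, which underlies Ramanujan's tenth order function $\phi$ (see \cite{GM}). In this case $w=(\frac1{10},0)$, and $\frac hk$ is special precisely if $(k,10)=2$. Since $5w=v_0$, we may omit $T_0$. Both remaining products work for odd $k$. For even $k$, the product $T_1(q^2;q^5)$ works if $(k,20)\in\{2,20\}$, and $T_2(q^2;q^5)$ works if $(k,20)\in\{4,10\}$.

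Our last example is the universal mock theta function
\[
g_3(\zeta;q):=\sum_{n\geq0}\frac{q^{n(n+1)}}{(\zeta)_{n+1}(\zeta^{-1}q)_{n+1}}.
\]
An identity of Hickerson \cite{Hickerson}, in the notation of \cite{HM}, states that
\begin{equation}\label{g3m}
g_3(\zeta;q)=U(\zeta,\omega;q)-\zeta^{-1}m\left(q^2\zeta^{-3},q^3,\omega\right)-\zeta^{-2}m\left(q\zeta^{-3},q^3,\omega\right),
\end{equation}
where
\[
U(\zeta,\omega;q):=\frac{J_1J_3^3\,j(\omega\zeta^{-2};q)}{j(\zeta;q)\,j(\omega;q^3)\,j(\omega q\zeta^{-3};q^3)\,j(\omega q^2\zeta^{-3};q^3)}.
\]
For a specialization $\zeta=\zeta_b^aq^A$, put $w^{(r)}:=(1-\frac r3-\frac AB,-\frac{3a}b)$ for $r=1,2$. These points differ by $(\frac13,0)$, so at most one of them is a half-period. Hence at least two half-periods are congruent to neither.

\begin{proposition}\label{g3prop}
Let $v$ be a half-period congruent to neither $w^{(1)}$ nor $w^{(2)}$, and put
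\[
V_v:=U\left(\zeta,x_v(3B\tau);q^B\right)-\zeta^{-1}C_{w^{(1)},v}(3B\tau)-\zeta^{-2}C_{w^{(2)},v}(3B\tau).
\]
If $\fa:=\frac{3Bh}k$ satisfies $\ell_\fa(v)=\frac12$, then
\[
\lim_{t\to0^+}\left(g_3\left(\zeta;q^B\right)-V_v\right)\left(\tfrac hk+it\right)=-\zeta_0^{-1}L_{w^{(1)}}(\fa)-\zeta_0^{-2}L_{w^{(2)}}(\fa).
\]
In particular, any two of the functions $V_v$ suffice for all roots of unity.
\end{proposition}

\begin{proof}
The formula follows from \eqref{g3m} and Lemma \ref{robust}. The last claim holds because $\ell_\fa$ vanishes at only one half-period.
\end{proof}

Each of the three terms of $V_v$ becomes a modular form of weight $\frac12$ after multiplication by the same power $q^{\frac{3A}2(1-\frac AB)-\frac B{24}}$.

\subsection{Concluding remarks and questions}
The cuspidality of the shadow cannot be dropped from Theorem \ref{thm2}. The weight $2$ Eisenstein series $E_2$ has constant shadow, and
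\[
E_2\left(\frac hk+it\right)=-\frac1{k^2t^2}+\frac6{\pi t}+o(1).
\]
Suppose that a fixed modular expression cancels $E_2$ at $\frac hk$. By the proof of Lemma \ref{cusp}, none of its terms has a pole there. A term of weight $\kappa_j$ then contributes a bounded constant times $(kt)^{-\kappa_j}e^{-2\pi\alpha_jt}$, up to an exponentially small error. The coefficient of $t^{-1}$ is therefore $O(1/k)$, which is smaller than $\frac6\pi$ for large $k$. Hence no finite collection of modular expressions suffices for $E_2$.

We have determined the number of forms, but not in general their simplest shape. The forms in Proposition \ref{finite} have many terms, and those in Proposition \ref{g3prop} involve exponents which depend on the specialization. This suggests the following question, which we do not answer here.

\begin{question}
What is the shortest list of Jacobi forms which suffices for all specializations of $g_3$, and can its members be chosen to be single theta quotients, as they can for $g_2$?
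\end{question}

\end{document}
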